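\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fF}{\mathfrak F}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\pgl}{\mathfrak{pgl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}

\title{Cyclic norms and the identities of matrix Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
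\maketitle

\begin{abstract}
Let $K$ be an infinite field of odd characteristic $p$. We show that the polynomial identities of $\gl_n(K)$ have no finite basis whenever $p$ divides $n$. For $p\ge5$ the same holds for the simple Lie algebra $\psl_p(K)$. As consequences, neither the Weyl algebras over $K$, viewed as Lie algebras, nor the Lie rings $\gl_n(\Z)$ with $n$ not a power of $2$ are finitely based.
\end{abstract}

\section{Introduction}

\subsection{Main results}
Let $L$ be a Lie algebra over an infinite field $K$, and write $\Id(L)$ for the set of Lie polynomials that vanish identically on $L$. One calls $L$ \emph{finitely based} if all of these follow from finitely many of them. The basic example is $\fsl_2$, for which a single identity suffices in every characteristic other than $2$ \cite{Va}. Our first theorem says that this finiteness does not extend to all classical simple Lie algebras.

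\begin{theorem}\label{simple}
Let $K$ be an infinite field of characteristic $p\ge5$. The simple Lie algebra $\psl_p(K)$, of dimension $p^2-2$, is not finitely based.
\end{theorem}

The reason is that, in characteristic $p$, a cyclic permutation matrix of order $p$ centralizes a regular semisimple element of $\pgl_p$. The norm map of this permutation has a kernel, and the kernel produces identities that cannot be derived from identities of lower degree. An outline is given in \S\ref{outline}.

The argument gives more than Theorem \ref{simple}.

\begin{theorem}\label{main}
Let $K$ be an infinite field of characteristic $p>2$. A Lie algebra $L$ over $K$ is not finitely based in each of the following cases:
\begin{enumerate}
\item[(i)] $p\ge5$ and $\Id(\fsl_p)\subset\Id(L)\subset\Id(\psl_p)$;
\item[(ii)] $\Id(\gl_p)\subset\Id(L)\subset\Id(\pgl_p)$;
\item[(iii)] $\Id(L)=\Id(\gl_n)$ for some $n$ divisible by $p$.
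\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
\emph{(a)} For $K$ as in Theorem \ref{main} and $d\ge1$, the Weyl algebra $A_d(K)$ with the commutator bracket is not finitely based.

\emph{(b)} If $n$ is not a power of $2$, the Lie ring $\gl_n(\Z)$ is not finitely based.
\end{corollary}

\begin{remark}
For $p=3$ we obtain $\pgl_3$ and all $\gl_{3m}$, but no simple algebra. We prove nothing about $\gl_n(K)$ when $p\nmid n$, or about characteristic $2$.
\end{remark}

\subsubsection{Comments on earlier work}
A finite dimensional Lie algebra is finitely based if the ground field is finite (Bahturin and Olshanskii \cite{BO}) or has characteristic zero (Iltyakov \cite{I}). Infinite fields of positive characteristic are the remaining case. There Vaughan-Lee \cite{VL} showed that $\gl_2$ is not finitely based in characteristic $2$; see \cite{Lo} for an explicit infinite basis. Drensky \cite{D1} then constructed finite dimensional examples in every positive characteristic. All of these examples are solvable.

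The survey \cite[\S8]{D2} describes the present state of the subject, and its Problem 8.5 raises the question for a simple algebra of characteristic $2$. We know of no earlier simple example in odd characteristic, and of no earlier answer for any $\gl_n$ with $n>2$. Theorem \ref{main}(iii) can be seen as the continuation of Vaughan-Lee's theorem to odd primes.

Three ideas used below are borrowed. Playing variables of degree $p$ against an unbounded number of linear variables goes back to \cite{VL,D1}. Realizing multiplication by scalar functions through alternation and adjoint operators is a technique of Razmyslov \cite{Ra}. The polynomial $q$ below is the squaring operation of deformation theory \cite{G}, applied to an inner derivation.

\subsection{The objects involved and an outline of the argument}\label{outline}

\subsubsection{A relation on a cycle}
Put $c_i=\frac1p\binom pi\in\Z$ for $0<i<p$. Suppose that $y\in\gl_p$ is supported on the arrows of a $p$-cycle and that $z_1,z_2$ are diagonal. Then
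\[
\sum_{i=1}^{p-1}c_i\,[(\ad y)^iz_1,(\ad y)^{p-i}z_2]=0 .
\]
The determinant of a tuple of diagonal matrices can be recovered from their adjoint action on the arrows. This lets us multiply the relation by as many determinants as we like, and yields a Lie polynomial $g$ that is linear in a large number $k$ of diagonal variables.

The polynomial $g$ vanishes only on these special substitutions. In Section \ref{walks} we apply polynomials in the adjoint operator of one more variable, which remove all other substitutions. The result is a true identity $f$.

\subsubsection{Lie algebras of coinvariants}
Let $\sigma$ be an automorphism of order $p$ of a Lie algebra $\g$, and let $N=1+\sigma+\dots+\sigma^{p-1}$. The coinvariants of $\sigma$ form a Lie algebra under $[\bar a,\bar b]=\overline{[a,Nb]}$. This algebra satisfies every identity of $\g$ that has a linear variable, but it may fail the others.

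In Section \ref{algebra} we use this construction to build an algebra in which $g$, and hence $f$, has a nonzero value. A count of degrees modulo $p$ shows that identities of degree less than $k$ cannot account for this value.

\section{Conventions and preliminaries}

The first subsection gives the counting argument. The second introduces the polynomial $g$.

Unless we say otherwise, $K$ is an infinite field of characteristic $p>2$. Long brackets are left normed. Since $K$ is infinite, the multihomogeneous components of an identity of $L$ are identities of $L$. For the same reason $L\otimes R$ satisfies the identities of $L$ for every commutative $K$-algebra $R$.

\subsection{Test algebras}
Fix $k\ge1$, and let $e_1,\dots,e_k$ be the standard basis of $\Z^k$. Put $\mathbf 1=\sum e_j$. We consider $\Z^k$-graded Lie algebras $B=\fa\ltimes M$ of the following shape. The subalgebra $\fa$ is abelian, with basis $\rho,\zeta_1,\dots,\zeta_k$ of degrees $0,e_1,\dots,e_k$. The ideal $M$ is graded, and $\ad\rho$ is diagonalizable on it.

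Call an element \emph{pure} if it is one of $\rho,\zeta_1,\dots,\zeta_k$, or a homogeneous eigenvector of $\ad\rho$ in $M$. Pure elements span $B$.

\begin{definition}
$B$ is a \emph{test algebra} for $L$ if the following hold for every multihomogeneous identity $h$ of $L$ and every substitution of pure elements into $h$.
\begin{enumerate}
\item[(T1)] The value is zero if a variable of degree one is sent into $M$.
\item[(T2)] The value is central in $B$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{count}
\emph{(a)} Assume \emph{(T1)}. If such a value is nonzero, then every variable sent into $M$ has degree divisible by $p$.

\emph{(b)} Let $B$ be a test algebra for $L$. Then $B$ has a quotient that satisfies all identities of $L$ of total degree less than $k$, and into which the degree $\mathbf 1$ component of $B$ injects.
\end{lemma}

\begin{proof}
(a) Suppose $y$ is sent into $M$ and has degree $d$ in $h$. The component of $h(y+y',\dots)$ of degree one in $y'$ is an identity, and it becomes $dh$ on setting $y'=y$. By (T1), $d$ times the value is zero.

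(b) Let $J$ be the span of the values, at pure elements, of the multihomogeneous identities of $L$ of total degree less than $k$. It is graded, and it is an ideal by (T2).

Substitute sums of pure elements into any identity of degree less than $k$ and expand. The result is a sum of values of this kind, so $B/J$ satisfies the identity.

Finally, consider one nonzero value. It involves fewer than $k$ variables, so some $\zeta_j$ is not among the substituted elements. By (a), the $j$th coordinate of its degree is divisible by $p$. Hence $J$ has no component of degree $\mathbf 1$.
\end{proof}

\subsection{The cycle}\label{cycle}
Index the rows and columns of $\gl_p$ by $\F_p$. Put $E_j=E_{j,j+1}$ and $P=\sum_jE_j$. We regard a diagonal matrix as a function $z$ on $\F_p$. Then
\[
[z,E_j]=s_j(z)E_j,\qquad s_j(z)=z(j)-z(j+1).
\]
We treat two cases in parallel:
\begin{itemize}
\item the \emph{general case}, where $\fp=\pgl_p$ and $r=p-1$;
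\item the \emph{special case}, where $p\ge5$, $\fp=\psl_p$ and $r=p-2$.
\end{itemize}
In the special case all diagonal matrices are understood to be traceless. Let $V\subset\fp$ be the image of the diagonal matrices, so that $\dim V=r$. Let $\delta(u_1,\dots,u_r)=\det(s_a(u_b))_{1\le a,b\le r}$.

\begin{lemma}\label{minors}
Any $r$ of the forms $s_j$ are a basis of $V^*$. If $j_1,\dots,j_r$ are distinct, then $\det(s_{j_a}(u_b))=c\,\delta(u)$ for a constant $c$ with $c^{p-1}=1$.
\end{lemma}

\begin{proof}
We have $\sum_j b_js_j(z)=\sum_j(b_j-b_{j-1})z(j)$. In the general case this vanishes on $V$ exactly when $b$ is constant. In the special case it vanishes exactly when $b$ is an affine function of $j$. A nonzero such $b$ has at most $p-1-r$ zeros, so it is not supported on $r$ indices.

Everything is defined over $\F_p$, so $c\in\F_p^\times$. In the general case $c=\pm1$, because $\sum s_j=0$.
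\end{proof}

Define a multilinear Lie polynomial with integer coefficients by
\[
q(y_1,\dots,y_p;z_1,z_2)=\sum_{i=1}^{p-1}c_i\,[\ad y_1\cdots\ad y_i\,z_1,\ \ad y_{i+1}\cdots\ad y_p\,z_2].
\]
Put $g_0=q$. Given $g_{l-1}$, take $r$ new variables $u_1,\dots,u_r$ and put
\[
g_l=\sum_{\pi\in S_r}\sgn(\pi)\,g_{l-1}([u_{\pi(1)},y_1],\dots,[u_{\pi(r)},y_r],y_{r+1},\dots,y_p).
\]
We name the new variables $z_3,z_4,\dots$ in order of appearance.

From now on $l$ is a positive multiple of $p-1$, and we put $k=2+rl$ and $g=g_l$. Thus $g$ is multilinear in $y_1,\dots,y_p,z_1,\dots,z_k$. Write $\delta_l(z)$ for the product of the values of $\delta$ on the $l$ successive $r$-tuples of $z_3,\dots,z_k$.

\begin{lemma}\label{oncycle}
Let $y,y_1,\dots,y_p$ be linear combinations of the $E_j$, and let $z_1,\dots,z_k$ be diagonal. The coefficients may lie in any commutative $K$-algebra. Then
\begin{enumerate}
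\item[(a)] $g(y_1,\dots,y_p;z)=\delta_l(z)\,q(y_1,\dots,y_p;z_1,z_2)$;
\item[(b)] $q(y,\dots,y;z_1,z_2)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By multilinearity we may take $y_i=E_{j_i}$. A product of $p$ such matrices and some diagonal matrices is nonzero only if it runs once around the cycle. So both sides vanish unless the $j_i$ are distinct. If they are distinct, each of the $l$ steps in the definition of $g$ multiplies by $c\,\delta(u)$, with the same $c$ each time, and $c^l=1$.

(b) It suffices to take the entries to be indeterminates over $\Z$. The Leibniz rule gives
\[
(\ad y)^p[z_1,z_2]=[(\ad y)^pz_1,z_2]+[z_1,(\ad y)^pz_2]+p\,q(y,\dots,y;z_1,z_2).
\]
The matrices $z_i$ and $(\ad y)^pz_i$ are diagonal, so all terms but the last vanish. Now divide by $p$.
\end{proof}

\section{Some algebra of coinvariants}\label{algebra}

In this section we construct test algebras for $\fp$ and for $\gl_n$. In each of them we show that $g$ has a nonzero value on a substitution resembling that of Lemma \ref{oncycle}(b).

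\subsection{The norm construction}
Let $\g$ be a Lie algebra with an automorphism $\sigma$ such that $\sigma^p=1$. Let $\g'$ be a $\sigma$-stable ideal and $\fa$ a subalgebra fixed pointwise by $\sigma$. Put $N=1+\sigma+\dots+\sigma^{p-1}$ and $M=\g'/(\sigma-1)\g'$. Then $\fa$ acts on $M$, and we define
\[
[\bar a,\bar b]=\overline{[a,Nb]}\qquad(a,b\in\g').
\]

\begin{lemma}\label{norm}
This makes $B=\fa\ltimes M$ a Lie algebra. The map $\nu\colon B\to\g$ that is the identity on $\fa$ and $N$ on $M$ is a homomorphism. If a Lie polynomial $h$ is linear in its first variable, then
\[
h(\bar a,b_2,b_3,\dots)=\overline{h(a,\nu b_2,\nu b_3,\dots)}\qquad(a\in\g',\ b_i\in B).
\]
\end{lemma}

\begin{proof}
The bracket is well defined because $Nb$ is invariant and $N(\sigma-1)=0$. From $[a,\sigma^ib]=\sigma^i[\sigma^{-i}a,b]$ we get $\overline{[a,Nb]}=\overline{[Na,b]}$. So the bracket is antisymmetric, and hence alternating since $p$ is odd.

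An invariant element of $\g$ acts on $\g'$ by a derivation commuting with $\sigma$, and therefore acts on $M$ by a derivation. Applied to $Nc$ this is the Jacobi identity in $M$. Applied to $\fa$ it shows that the semidirect product exists. The map $\nu$ is a homomorphism because $N[a,v]=[Na,v]$ for invariant $v$.

For every $b\in B$ we have $[\bar a,b]=\overline{[a,\nu b]}$. The last claim follows, since $h$ is a combination of left normed brackets that begin with its first variable.
\end{proof}

\subsection{A test algebra for $\fp$}
Let $\sigma$ be the automorphism $E_{ij}\mapsto E_{i+1,j+1}$ of $\fp$. Let $\rho\in V$ be the class of the traceless diagonal matrix $j\mapsto-j$. It is fixed by $\sigma$, because $\sigma$ changes this matrix by a scalar. We have $[\rho,E_{ij}]=(j-i)E_{ij}$.

Let $R$ be the $\Z^k$-graded ring of polynomial functions on $V^k$. Take
\[
\g=\fp\otimes R,\qquad \g'=\psl_p\otimes R,
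\]
with $\sigma$ acting on both factors. The projections $\zeta_j\colon V^k\to V$ are invariant elements of $V\otimes R$. Let $\fa$ be the span of $\rho,\zeta_1,\dots,\zeta_k$, and let $B_k=\fa\ltimes M$ be the algebra of Lemma \ref{norm}.

Put $H=V\cap\psl_p$. The kernel of $\ad\rho$ on $M$ is the space of coinvariants of $H\otimes R$. In particular,
\begin{equation}\label{weightzero}
\text{every element of $M$ that commutes with $\rho$ commutes with $\fa$.}
\end{equation}

\begin{proposition}\label{Btest}
$B_k$ is a test algebra for $\fp$.
\end{proposition}

\begin{proof}
The algebra $\g$ satisfies the identities of $\fp$, so Lemma \ref{norm} gives (T1).

Let $b$ be a nonzero value as in (T2). Then $\nu b=0$, so $b$ lies in $M$ and commutes with $M$. By Lemma \ref{count}(a), the eigenvalue of $\ad\rho$ on $b$ is a sum of multiples of $p$, hence zero. By \eqref{weightzero}, $b$ commutes with $\fa$.
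\end{proof}

Let $x\in M$ be the class of $E_0$. It has degree $0$, and it satisfies $[\rho,x]=x$ and $\nu x=P$.

\begin{proposition}\label{Bvalue}
In $B_k$ we have $g(x,\dots,x;\zeta_1,\dots,\zeta_k)\ne0$.
\end{proposition}

\begin{proof}
We compute the value and then find a linear form that does not vanish on it.

\emph{The value.} The function $\delta_l$ is invariant, since $\sigma$ acts unipotently on $V$. So multiplication by $\delta_l$ is defined on $M$. By Lemmas \ref{norm} and \ref{oncycle}(a), the value is $\delta_l\cdot q(x,\dots,x;\zeta_1,\zeta_2)$.

Put $\Delta z(j)=z(j+1)-z(j)$. For $0<i<p$ we have
\[
(\ad P)^iz=\sum_j\Delta^iz(j)\,E_{j,j+i}.
\]
The element $(\ad x)^i\zeta_1$ lies in the coinvariants of $\bigoplus_jR\,E_{j,j+i}$, and its norm is $(\ad P)^i\zeta_1$. Since $\sigma$ permutes these $p$ summands cyclically, $N$ is injective on the coinvariants, and an invariant element is the norm of its component with $j=0$. Hence $(\ad x)^i\zeta_1$ is the class of $\Delta^i\zeta_1(0)\,E_{0i}$.

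Bracketing with $(\ad P)^{p-i}\zeta_2$, we find that $q(x,\dots,x;\zeta_1,\zeta_2)$ is the class of the map $\Phi\colon V\otimes V\to H$ given by
\[
\Phi=\sum_{i=1}^{p-1}c_i\,\beta_i\cdot(E_{00}-E_{ii}),\qquad
\beta_i(z\otimes z')=\Delta^iz(0)\,\Delta^{p-i}z'(i).
\]
We must show that $\delta_l\Phi$ is nonzero in the coinvariants of $\operatorname{Hom}(V^{\otimes k},H)$.

\emph{The linear form.} Put $\alpha=E_{00}-E_{11}$, so that
\[
E_{00}-E_{ii}=(1+\sigma+\dots+\sigma^{i-1})\alpha .
\]
The $K[\sigma]$-module $H$ is generated by $\alpha$ and has dimension $p-2$. It is therefore isomorphic to $K[\sigma]/(\sigma-1)^{p-2}$.

Let $v_d$ be the class of the function $j\mapsto j^d$. It is traceless for $1\le d\le p-2$. So in both cases of \S\ref{cycle} the tensor
\[
w=v_2\otimes v_{p-2}-v_{p-2}\otimes v_2
\]
lies in $V\otimes V$; this is where the special case needs $p\ge5$. The operator $\sigma-1$ sends $v_d\otimes v_e$ to a combination of tensors $v_{d'}\otimes v_{e'}$ with $d',e'\ge1$ and $d'+e'<d+e$. Thus $(\sigma-1)^{p-2}w$ is a multiple of $v_1\otimes v_1$. It is also antisymmetric, so it is zero.

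Let $\varepsilon=\sum_\pi\sgn(\pi)\,u_{\pi(1)}\otimes\dots\otimes u_{\pi(r)}$, where $u_1,\dots,u_r$ is the basis dual to $s_1,\dots,s_r$. This tensor is invariant, and $\delta(\varepsilon)=r!\ne0$. By the last two paragraphs there is an equivariant map
\[
\iota\colon H\to V^{\otimes k},\qquad \iota(\alpha)=w\otimes\varepsilon^{\otimes l}.
\]
The form $\Psi\mapsto\operatorname{tr}(\iota\circ\Psi)$ on $\operatorname{Hom}(V^{\otimes k},H)$ is invariant, so it descends to the coinvariants.

\emph{The pairing.} On $\delta_l\Phi$ this form takes the value
\[
(r!)^l\sum_{i=1}^{p-1}c_i\,\beta_i\big((1+\sigma+\dots+\sigma^{i-1})w\big).
\]
Suppose $z,z'$ are monic polynomials in $j$ of degrees $d$ and $p-d$. Then $\beta_i(z\otimes z')$ vanishes unless $i=d$, and in that case it equals $d!\,(p-d)!$. So only $i=2$ and $i=p-2$ contribute. Modulo $p$ we have $(p-2)!=1$ and $c_2=c_{p-2}=-\frac12$. The sum over $i$ is therefore
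\[
2\,(p-2)!\,\big(2c_2-(p-2)c_{p-2}\big)=8c_2=-4\ne0.\qedhere
\]
\end{proof}

\subsection{A test algebra for $\gl_n$}
In this subsection we are in the general case, and $n=pm$. Choose $\omega_1,\dots,\omega_m\in K$ linearly independent over $\F_p$, which is possible because $K$ is infinite.

Let $\fa$ be the abelian Lie algebra with basis $\rho,\zeta_1,\dots,\zeta_k$, and put $\Lambda=K[\zeta_1,\dots,\zeta_k]$. For $1\le a\le m$ let $W_a=\Lambda\xi_a$ be a free $\Lambda$-module with generator $\xi_a$ of degree $0$. Let $\rho$ act on $W_a$ by the scalar $\omega_a$. Then $\fa$ acts by derivations on the free Lie algebra $\fF=\bigoplus_{d\ge1}\fF_d$ on $W_1\oplus\dots\oplus W_m$. Put
\[
C_k=\fa\ltimes M',\qquad M'=\fF/\big([\fa,\fF_n]+\fF_{>n}\big).
\]
The image of $\fF_n$ is central in $C_k$.

\begin{proposition}\label{Ctest}
$C_k$ is a test algebra for $\gl_n$.
\end{proposition}

\begin{proof}
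Let $h$ be a multihomogeneous identity of $\gl_n$, and fix a substitution of pure elements. Let $U$ be the span of the variables sent into $\fa$, regarded as an abelian Lie algebra. Let $b_1,\dots,b_e$ be the variables sent into $M'$, and let $d$ be their total degree in $h$. If $d=0$ or $d>n$ the value is zero, so assume $1\le d\le n$.

Put $W=\bigoplus_i\Sym(U)b_i$, and let $\mathrm{Lie}(W)$ be the free Lie algebra on $W$. The substitution factors through $U\ltimes\mathrm{Lie}(W)$. There $h$ becomes an element $\bar h$ of
\[
\mathrm{Lie}_d(W)\subset W^{\otimes d}=\bigoplus_{i_1,\dots,i_d}\Sym(U)^{\otimes d}\;b_{i_1}\otimes\dots\otimes b_{i_d}.
\]
The coefficient of a word $(i_1,\dots,i_d)$ in $\bar h$ is a polynomial function of $(\chi_1,\dots,\chi_d)\in(U^*)^d$.

Fix a word, and index the rows of $\gl_n$ by $\Z/n$. Evaluate $h$ in $\gl_n$ by sending each $u\in U$ to a diagonal matrix $D(u)$, and $b_i$ to $\sum_{j:\,i_j=i}E_{j-1,j}$. The $(0,d)$ entry of the result is the coefficient of our word, evaluated at $\chi_j(u)=D(u)_{j-1}-D(u)_j$. This entry is zero.

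If $d<n$, the $\chi_j$ are arbitrary, so $\bar h=0$.

If $d=n$, the value lies in the image of $\fF_n$, which gives (T2). In this case the $\chi_j$ are arbitrary subject to $\sum\chi_j=0$. So each coefficient lies in the ideal generated by the functions $\sum_j\chi_j(u)$. In other words, $\bar h\in U\cdot W^{\otimes n}$ for the diagonal action.

Suppose in addition that $h$ is linear in $b_1$. On the part of $W^{\otimes n}$ of degree one in $b_1$, send $v_1\otimes\dots\otimes v_n$ to $[v_1,\dots,v_n]$ if $v_1\in\Sym(U)b_1$, and to $0$ if $v_1$ lies in another summand. This map commutes with $U$. It fixes the Lie elements of this part: they are spanned by left normed brackets beginning with the $b_1$-letter, and each such bracket contains exactly one word beginning with that letter. Hence $\bar h\in[U,\mathrm{Lie}_n(W)]$, and the value in $C_k$ is zero. This is (T1).
\end{proof}

\begin{proposition}\label{Cvalue}
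Put $\eta=[\xi_1,\dots,\xi_m]$. In $C_k$ we have $g(\eta,\dots,\eta;\zeta_1,\dots,\zeta_k)\ne0$.
\end{proposition}

\begin{proof}
Let $\fF_*\subset\fF_n$ be the part of degree $p$ in each $W_a$. It contains $g(\eta,\dots,\eta;\zeta)$, and $\rho$ acts on it by zero. So we must show that this element does not lie in $\sum_j[\zeta_j,\fF_*]$.

We use Lazard elimination \cite[Ch.~II, \S2.9]{Bo}. It says that the ideal $I\subset\fF$ generated by $W_1$ is the free Lie algebra on
\[
W_1\otimes T(W_2\oplus\dots\oplus W_m),
\]
where $T$ is the tensor algebra and this space is embedded by left normed brackets. The embedding commutes with the $\zeta_j$. The summand $W_1\otimes\dots\otimes W_m\cong\Lambda^{\otimes m}$ is a polynomial ring over the diagonally acting $\Lambda$. It is therefore a free $\Lambda$-module with a basis containing $\eta$.

Now take the algebra $B_k=\fa\ltimes M$ of the general case. Define a $\Lambda$-linear map from the generating space of $I$ to $M$ by sending $\eta$ to $x$, and sending the other basis elements and all other summands to $0$. It extends to a homomorphism $\varphi\colon I\to M$ that commutes with the $\zeta_j$.

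The space $\varphi(\fF_*)$ is spanned by brackets of $p$ elements of $\Lambda x$. These commute with $\rho\in B_k$, and so with the $\zeta_j$ by \eqref{weightzero}. Thus $\varphi$ kills $\sum_j[\zeta_j,\fF_*]$. But $\varphi$ sends $g(\eta,\dots,\eta;\zeta)$ to $g(x,\dots,x;\zeta)$, which is nonzero by Proposition \ref{Bvalue}.
\end{proof}

\section{From the cycle to all matrices}\label{walks}

\subsection{The polynomial $f$}
Let $n=pm$, with $m=1$ in the special case. Put $y=[x_1,\dots,x_m]$ and
\[
G(x_1,\dots,x_m;z)=g(y,\dots,y;z).
\]
Up to sign, each monomial of $g$ is a bracket of $p$ elements, the $i$th of which is $y_i$ with some of the operators $\ad z_j$ applied to it. The Leibniz rule then writes $G$ as an integer combination $\sum_\mu n_\mu\,\mu$ of Lie monomials of the following shape:
\begin{itemize}
\item $\mu$ is a bracket, in some arrangement, of $Y_1,\dots,Y_p$;
\item $Y_i=[X_{i1},\dots,X_{im}]$;
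\item $X_{ia}$ is $x_a$ with some of the operators $\ad z_j$ applied to it, and each $z_j$ occurs exactly once in $\mu$.
\end{itemize}
Fix such an expansion. Call the pair $(i,a)$ a \emph{slot} of \emph{type} $a$. A set $A$ of slots is \emph{unbalanced} if, for some $a$, it contains some but not all of the $p$ slots of type $a$. Singletons are unbalanced, and so are complements of unbalanced sets.

Call the $n+k$ occurrences of variables in $\mu$ its \emph{leaves}, and attach a commuting indeterminate $T_\ell$ to each leaf $\ell$. Take a new variable $t$. Let a monomial $\prod T_\ell^{d_\ell}$ act on $\mu$ by replacing each leaf $\ell$ with $(\ad t)^{d_\ell}\ell$, and extend linearly. If eigenvectors of $\ad t$ are substituted for the leaves, a polynomial in the $T_\ell$ acts as multiplication by its value at the eigenvalues.

For a set $A$ of slots, let $S_A$ be the sum of the $T_\ell$ over all leaves of the $X_{ia}$ with $(i,a)\in A$. Define
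\[
\Theta_\mu=\prod_{A\text{ unbalanced}}\Big(S_A\prod_{j=1}^k(S_A-T_{z_j})\Big),
\qquad
f(t,x,z)=\sum_\mu n_\mu\,\Theta_\mu\,\mu .
\]
The polynomial $f$ has integer coefficients.

\subsection{The main lemma}

\begin{lemma}\label{identity}
In the general case $f$ is an identity of $\gl_n$. In the special case it is an identity of $\fsl_p$.
\end{lemma}

We first prove a combinatorial statement. Expand $\mu$ as a sum of associative words in the letters $X_{ia}$. By a \emph{run} we mean a set of consecutive letters in one of these words.

\begin{lemma}\label{runs}
A run that is neither empty nor the whole word is unbalanced.
\end{lemma}

\begin{proof}
Each word is a concatenation of $p$ segments, and each segment contains one slot of every type. A run consists of some whole segments and parts of at most two others. So its numbers of slots of any two types differ by at most $2<p$. If each of these numbers is $0$ or $p$, they are all equal.
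\end{proof}

\begin{proof}[Proof of Lemma \ref{identity}]
We may assume that $K$ is algebraically closed. Matrices with distinct eigenvalues form a nonempty open subset of $\gl_n$, and also of $\fsl_p$. By density and conjugation we may therefore take $t=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$.

Write each $x_a$ as a sum of multiples of matrix units. Write each $z_j$ as its diagonal part $z_j^\circ$ plus multiples of off-diagonal matrix units. All these summands are eigenvectors of $\ad t$. Expanding leaf by leaf, $f(t,x,z)$ becomes a sum of \emph{terms}, one for each $\mu$ and each choice of a summand at every leaf. Consider a nonzero term. We identify $T_\ell$ and $S_A$ with their values on it.

\emph{Step 1: the slots form a cycle through all $n$ indices.} Each $X_{ia}$ is homogeneous for the grading of $\gl_n$ by the root lattice. Its eigenvalue $S_{\{(i,a)\}}$ is a factor of $\Theta_\mu$, so it is nonzero. Hence $X_{ia}$ is a multiple of an off-diagonal matrix unit, which we view as an arrow.

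Some word of $\mu$ is nonzero. In the order of that word the arrows form a walk $j_0\to j_1\to\dots\to j_n$. The run $A$ from $j_b$ to $j_c$ has $S_A=\lambda_{j_b}-\lambda_{j_c}$. By Lemma \ref{runs}, this is a factor of $\Theta_\mu$ whenever $0<c-b<n$, and then $j_b\ne j_c$. There are only $n$ indices. So $j_0,\dots,j_{n-1}$ exhaust them, and $j_n=j_0$.

\emph{Step 2: the $z$-leaves are diagonal.} By Step 1, every difference $\lambda_b-\lambda_c$ with $b\ne c$ equals $S_A$, where $A$ is a proper run or the complement of one. Such an $A$ is unbalanced. If an off-diagonal summand had been chosen for $z_j$, one of the factors $S_A-T_{z_j}$ would vanish. So the chosen summand is $z_j^\circ$.

\emph{Step 3: regrouping.} It follows that each $X_{ia}$ is a multiple of the summand chosen for its $x$-leaf. These summands are the arrows of a directed cycle $\gamma$ through all $n$ indices. Label each arrow of $\gamma$ by the type of its slot.

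Conversely, take any term whose $z$-leaves are diagonal and whose $x$-leaves are the arrows of the labelled cycle $\gamma$. On it $\Theta_\mu$ takes the value
\[
\theta_\gamma=\Big(\prod_{A\text{ unbalanced}}S_A\Big)^{k+1}.
\]
This depends only on the labelled cycle, because permuting slots of the same type permutes the unbalanced sets.

Let $x_a^\gamma$ be the sum of the summands of $x_a$ on the arrows of $\gamma$ labelled $a$. In the expansion of $G(x^\gamma;z^\circ)$ the terms that repeat an arrow vanish, since a walk of $n$ steps along $\gamma$ uses each arrow once. Therefore
\[
f(t,x,z)=\sum_\gamma\theta_\gamma\,G(x^\gamma;z^\circ).
\]

\emph{Step 4: each cycle contributes zero.} Renumber the indices by $\Z/n$ along $\gamma$. Then $y^\gamma=[x_1^\gamma,\dots,x_m^\gamma]$ is a combination of the units $E_{j,j+m}$. So $y^\gamma$ and the $z_j^\circ$ lie in the subalgebra $\gl_p^{\oplus m}$ that preserves the residue classes modulo $m$. In each factor, $y^\gamma$ is a combination of $E_0,\dots,E_{p-1}$. In the special case $m=1$ and the $z_j^\circ$ are traceless. Lemma \ref{oncycle} now gives $G(x^\gamma;z^\circ)=0$.
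\end{proof}

\begin{remark}
In the general case the characteristic was not used. The constant $c$ of Lemma \ref{minors} is $\pm1$ over any field, $l$ is even, and Lemma \ref{oncycle}(b) was proved over $\Z$. So $f$ is also an identity of $\gl_n(\mathbf Q)$.
\end{remark}

\section{Proving the theorems}

It remains to evaluate $f$ in the test algebras.

\begin{lemma}\label{fvalue}
For $m=1$, the polynomial $f$ has a nonzero value of degree $\mathbf 1$ in $B_k$. In the general case, for every $m$, it has such a value in $C_k$.
\end{lemma}

\begin{proof}
Substitute $t=\rho$ and $z_j=\zeta_j$. In $B_k$ put $x_1=x$ and $\omega_1=1$. In $C_k$ put $x_a=\xi_a$. The $z$-leaves have eigenvalue $0$, and $x_a$ has eigenvalue $\omega_a$. So every $\Theta_\mu$ acts as the same scalar
\[
\theta=\Big(\prod_{A\text{ unbalanced}}\ \sum_{(i,a)\in A}\omega_a\Big)^{k+1}.
\]
Each inner sum is a nontrivial $\F_p$-linear combination of the $\omega_a$, so $\theta\ne0$. The value of $f$ is $\theta$ times the value of $G$. The latter has degree $\mathbf 1$, and it is nonzero by Propositions \ref{Bvalue} and \ref{Cvalue}.
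\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{simple}]
Suppose that $\Id(L)$ has a finite basis. Choose $l$, a positive multiple of $p-1$, so large that $k=2+rl$ exceeds the degree of every member of the basis. Make the following choices:
\begin{itemize}
\item for (i), the special case and $B=B_k$;
\item for (ii), the general case, $m=1$ and $B=B_k$;
\item for (iii), the general case, $m=n/p$ and $B=C_k$.
\end{itemize}
In (i) and (ii) we have $\Id(L)\subset\Id(\fp)$. So in all three cases $B$ is a test algebra for $L$, by Propositions \ref{Btest} and \ref{Ctest}.

By Lemmas \ref{count}(b) and \ref{fvalue}, some quotient of $B$ satisfies the basis but does not satisfy $f$. By Lemma \ref{identity}, however, $f\in\Id(L)$. This contradiction proves Theorem \ref{main}. Theorem \ref{simple} is case (i) with $L=\psl_p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
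(a) The algebra $A=A_d(K)$ is Azumaya of rank $p^{2d}$ over its centre $Z$, which is a polynomial ring \cite{Re}. Let $F$ be an algebraic closure of the fraction field of $Z$. Then $A$ embeds in $A\otimes_ZF\cong M_{p^d}(F)$, and this algebra is a quotient of $A\otimes_KF$. So $A$ has the same Lie identities over $K$ as $\gl_{p^d}(K)$, and Theorem \ref{main}(iii) applies.

(b) Let $p$ be an odd prime dividing $n$, and let $K$ be an infinite field of characteristic $p$. An identity of $\gl_n(\Z)$ holds for generic matrices, and hence holds in $\gl_n(K)$. Given finitely many such identities, take $k$ larger than their degrees. They all hold in the quotient of $C_k$ given by Lemma \ref{count}(b), and $f$ fails there. By the remark after the proof of Lemma \ref{identity}, $f$ is an identity of $\gl_n(\Z)$.
\end{proof}

\begin{thebibliography}{VL}
\bibitem[BO]{BO} Yu.~A.~Bahturin and A.~Yu.~Olshanskii, \emph{Identical relations in finite Lie rings}, Mat. Sb. \textbf{96} (1975), 543--559.
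\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 1--3}, Springer, 1989.
\bibitem[D1]{D1} V.~Drensky, \emph{Identities in Lie algebras}, Algebra i Logika \textbf{13} (1974), 265--290.
\bibitem[D2]{D2} V.~Drensky, \emph{Finite basis problem for varieties of algebraic systems}, arXiv:2602.18805.
\bibitem[G]{G} M.~Gerstenhaber, \emph{On the deformation of rings and algebras}, Ann. of Math. \textbf{79} (1964), 59--103.
\bibitem[I]{I} A.~V.~Iltyakov, \emph{On finite basis of identities of Lie algebra representations}, Nova J. Algebra Geom. \textbf{1} (1992), 207--259.
\bibitem[Lo]{Lo} A.~Lopatin, \emph{Identities for the Lie algebra $\gl(2)$ over an infinite field of characteristic two}, arXiv:1612.07748.
\bibitem[Ra]{Ra} Yu.~P.~Razmyslov, \emph{Identities of algebras and their representations}, Transl. Math. Monogr. \textbf{138}, Amer. Math. Soc., 1994.
\bibitem[Re]{Re} P.~Revoy, \emph{Alg\`ebres de Weyl en caract\'eristique $p$}, C. R. Acad. Sci. Paris S\'er. A \textbf{276} (1973), 225--228.
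\bibitem[Va]{Va} S.~Yu.~Vasilovskii, \emph{Basis of identities of a three-dimensional simple Lie algebra over an infinite field}, Algebra i Logika \textbf{28} (1989), 534--554.
\bibitem[VL]{VL} M.~R.~Vaughan-Lee, \emph{Varieties of Lie algebras}, Quart. J. Math. Oxford (2) \textbf{21} (1970), 297--308.
\end{thebibliography}

\end{document}
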